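\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}

\title{\bf Tangent spaces of orbits and finite determinacy\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

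\begin{document}
\maketitle

\begin{abstract}
We prove a necessary and sufficient infinitesimal criterion for finite determinacy over an algebraically closed field of any characteristic $p>0$. It applies to Mather's left--right equivalence of maps in all dimensions, and to every affine action of coordinate and gauge transformations given by differential polynomials. The latter class includes matrices, bilinear forms, tensor fields and connections. No separability is assumed, and the classical criterion is false in this generality.

The criterion comes from a description of the tangent space to the orbit. For the affine actions we show that this space is a finitely generated module over a Frobenius power of the power series ring, and that it is obtained from the tangent image in finitely many steps. We deduce that the Poincar\'e series counting moduli is rational at every germ, which answers the characteristic $p$ form of a problem of Arnold for these actions. For all the actions considered, the order of determinacy is bounded in terms of the codimension of the orbit, and finite determinacy is an open condition.
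\end{abstract}

\section{Introduction}

We fix an algebraically closed field $K$ of characteristic $p>0$ and the ring
\[R:=K[[{\bf x}]]=K[[x_1,\ldots,x_s]],\]
whose maximal ideal is $\m$. We study two kinds of actions of a group $G$ on a space $M$ of germs.

\medskip
\noindent{\bf (I)} Let $H\subset GL(l,K)$ be a reduced algebraic group. The group $G=H(R)\rtimes\Aut(R)$ acts on $M=R^N$ by a formula
\[(h,\phi)\cdot f=\rho(h,\phi)\,\phi(f)+\sigma(h,\phi).\]
For some $r\ge0$, the entries of the matrix $\rho$ and of the vector $\sigma$ are assumed to be polynomials over $K$ in the entries of $h$ and $\phi({\bf x})$, their Hasse derivatives of order $<p^r$, $\det(h)^{-1}$ and, if $r>0$, $\det(\Jac\phi)^{-1}$. With $r=0$ this covers right and contact equivalence, left--right equivalence and congruence of matrices, and representations of quivers over $R$. With $r>0$ it covers tensor fields and connections. We set $S:=K[[x_1^{p^r},\ldots,x_s^{p^r}]]$.

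\medskip
\noindent{\bf (II)} Let $S:=K[[{\bf y}]]=K[[y_1,\ldots,y_N]]$ and $M=\m R^N$. A map germ $f\in M$ is identified with the homomorphism $f^*:S\to R$, ${\bf y}\mapsto f$, through which $R$ becomes an $S$-module. Mather's left--right group $G=\mathcal A=\Aut(R)\times\Aut(S)$ acts by
\[(\phi,\psi)\cdot f=\phi f^*\psi^{-1}({\bf y}).\]

In both cases let $\n$ be the maximal ideal of $S$ and let $S_e:=\{a^{p^e}\mid a\in S\}$. We put $M_k:=M\cap\m^{k+1}R^N$ and write $\jet_k$ for the projection to $M^{(k)}:=M/M_k$. A germ $f$ is {\it $k$--determined} if $f+M_k\subset Gf$, and {\it finitely determined} if this holds for some $k$. Let $c_k(f)$ be the codimension of the orbit of $\jet_k(f)$ in $M^{(k)}$. These numbers are nondecreasing, and we call $c(f):=\sup_kc_k(f)$ the {\it codimension} of $f$.

Over the real and complex numbers, Mather \cite{Ma68} characterized finitely determined map germs by the finite codimension of the image of the Lie algebra of $G$. In positive characteristic this was first pursued for hypersurfaces \cite{GK90}, \cite{BGM12}. Greuel and Pham \cite{GP18} found that orbit maps can be inseparable. The image of the Lie algebra, their {\it tangent image} $\tilde T_f(Gf)$, may then be smaller than the {\it tangent space} $T_f(Gf)$, the inverse limit of the tangent spaces to the orbits of the jets. They proved for matrices that finite codimension of the tangent image is sufficient for finite determinacy, and that finite codimension of the tangent space is necessary. In \cite{GP19} they conjectured that the first condition is also necessary, and proved this for matrices with one column. Svoray \cite{Sv26} recently proved the conjecture, using transversality to the rank stratification. Sufficient conditions for many other groups are given in \cite{BGK18}. For $\mathcal A$, Kerner \cite{Ke21} proved sufficiency in every characteristic, with converse statements when the characteristic is zero or large compared with the order of determinacy.

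For a general action the tangent image does not decide finite determinacy. It fails for symmetric matrices in characteristic $2$, and for other actions in every positive characteristic (Examples \ref{symmetric} and \ref{qlinear}). We shall therefore determine the missing tangent vectors.

A {\it curve} is a formal one--parameter family of elements of $G$ starting at the identity. In case (I) it is a pair $\gamma=(h,\phi)$, where $h\in H(R[[\eps]])$ satisfies $h\equiv1 \bmod\eps$ and $\phi$ is a $K[[\eps]]$-automorphism of $R[[\eps]]$ with $\phi(x_i)\in x_i+\eps\m[[\eps]]$. In case (II) it is a pair $(\phi,\psi)$ of such automorphisms of $R[[\eps]]$ and $S[[\eps]]$.

\begin{Definition}
The {\it $e$-th Frobenius tangent image} at $f$ is
\[T_e(f):=\{v\in M\mid \gamma\cdot f=f+\eps^{p^e}v+O(\eps^{p^e+1})\text{ for some curve }\gamma\}.\]
We set $T(f):=\bigcup_{e\ge0}T_e(f)$.
\end{Definition}

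Thus $T_0(f)=\tilde T_f(Gf)$. Each $T_e(f)$ is an $S_e$-module, and the step from $T_{e-1}(f)$ to $T_e(f)$ is a syzygy computation (Remark \ref{compute}). Our main result is the following form of Mather's theorem.

\begin{Theorem}\label{criterion}
For an action of type (I) or (II) and $f\in M$, the following are equivalent:
\begin{enumerate}
\item $f$ is finitely determined.
\item $\dim_K M/T_e(f)<\infty$ for some $e$.
\item $\dim_K M/T(f)<\infty$.
\item $c(f)<\infty$.
\end{enumerate}
Moreover, $c(f)=\dim_KM/T(f)$. In case (I), if $\m^dM\subset T_e(f)$, then $f$ is $(p^e+1)(d+sp^{e+r})$--determined.
\end{Theorem}

Proposition \ref{bound} gives the corresponding bound in case (II). The necessity of condition 2 rests on the next theorem, in which $f$ may have arbitrary non-isolated singularities. Theorems \ref{finiteness} and \ref{codim} contain the version needed for $\mathcal A$.

\begin{Theorem}\label{tangent}
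For an action of type (I) and every $f\in M$ there is an $e$ such that
\[T_f(Gf)=T(f)=T_e(f).\]
In particular, the tangent space to the orbit is a finitely generated $S_e$-module. For all large $k$, the tangent space at $\jet_k(f)$ to its orbit is $\jet_k(T(f))$.
\end{Theorem}

For classification problems one needs determinacy bounds that hold in families. These exist for all our actions.

\begin{Theorem}\label{uniform}
Given an action of type (I) or (II) and an integer $c$, there is a $k$ such that every $f$ with $c_k(f)\le c$ is $k$--determined. Hence $\{f\mid c(f)\le c\}$ is the preimage of a Zariski open subset of $M^{(k)}$.
\end{Theorem}

So, if the coefficients of $f$ are regular functions on a variety, then $c(f)$ is upper semicontinuous and the finitely determined members form an open set.

Arnold \cite[Problem 1994-24]{Ar04} asked whether the Poincar\'e series counting the moduli in a local classification problem is rational at most germs. In characteristic $0$, Kruglikov and Lychagin \cite{KL16} proved this on the generic stratum for transitive algebraic pseudogroups; see \cite{Kr18} for further discussion. In characteristic $p$ no germ has to be excluded.

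\begin{Theorem}\label{poincare}
For an action of type (I) and every $f\in M$ there is a power $Q$ of $p$ such that, with $c_{-1}(f):=0$,
\[\sum_{k\ge0}\big(c_k(f)-c_{k-1}(f)\big)z^k\ \in\ (1-z^Q)^{-s}\,\mathbb Z[z].\]
\end{Theorem}

We also compute the leading term of $c_k(f)$. It follows, for instance, that no vector field is finitely determined in characteristic $p$ (Corollary \ref{fields}).

\begin{Remark}
The algebraic part of our argument has a close precedent in the theory of Hasse--Schmidt derivations of an algebra. There Tirado Hern\'andez \cite{Ti19} showed that integrability can break down only at powers of $p$. Miyamoto \cite{Mi25a} introduced obstruction modules, which correspond to our $T_e/T_0$ for contact equivalence, and proved in \cite{Mi25b} that they stabilize for algebras essentially of finite type. Sections \ref{curves} and \ref{finite} prove the counterparts of these results for group actions. Section \ref{finite} has the same plan as \cite{Mi25b}, namely successive corrections followed by a Noetherian argument. The comparison with orbits in section \ref{orbit} is the main new step. Curves in the stabilizer also appear in \cite{Sv26}, for right equivalence of isolated hypersurface singularities. Our use of unipotent groups goes back to \cite{BdPW87} (see also \cite{Ke21}), and that of ultraproducts to \cite{BDLD79}.
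\end{Remark}

\begin{Problem}
Our proof of Theorem \ref{uniform} is not effective. It would be useful to have explicit bounds, in terms of $c(f)$ and the action, for $k$ and for the least $e$ with $T_e(f)=T(f)$.
\end{Problem}

Section \ref{curves} contains the formal properties of the modules $T_e(f)$, and section \ref{finite} shows that they stabilize. Theorem \ref{tangent} is proved in section \ref{orbit}, Theorems \ref{criterion} and \ref{uniform} in section \ref{determinacy}, and Theorem \ref{poincare} in section \ref{moduli}.

\section{Curves and Frobenius tangent images}\label{curves}

We fix $f$ and write $T_e=T_e(f)$, $T=T(f)$ and $T_{-1}=0$.

The group $G$ is the inverse limit of the smooth affine algebraic groups $G^{(l)}$ of its $l$-jets, and the transition maps are surjective. It acts on $M^{(k)}$ through an algebraic action of $G^{(l)}$ for large $l$. A curve gives a $K[[\eps]]$-point of every $G^{(l)}$. Hence the curves form a group, and the identities expressing that $G$ acts hold also for curves. The $S$-module
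\[L:=(\Lie(H)\otimes_KR)\oplus\m R^s\ \text{ in case (I)},\qquad L:=\m R^s\oplus\n S^N\ \text{ in case (II)}\]
maps onto every $\Lie(G^{(l)})$.

A curve has {\it order $\ge j$} if it is the identity modulo $\eps^j$. On the group of these curves, the coefficient of $\eps^j$ in $(h,\phi({\bf x}))$, resp.\ $(\phi({\bf x}),\psi({\bf y}))$, is a homomorphism to $L$. For $j=1$ we call it the {\it tangent vector} $\dot\gamma$. Since $H$ is smooth, every element of $L$ is a tangent vector. For $a\in S$ and $j\ge1$, replacing $\eps$ by $a\eps^j$ in $h$, $\phi({\bf x})$ and $\psi({\bf y})$ gives a curve $\gamma(a\eps^j)$.

We say that $\gamma$ {\it preserves} an ideal $\mathfrak a\subset R$ if $\phi(\mathfrak a)\subset\mathfrak a[[\eps]]$. Every curve preserves $\m$, and $\gamma(a\eps^j)$ preserves every ideal containing $aR$. Finally, put
\[\Delta(\gamma):=\gamma\cdot f-f\ \text{ in case (I)},\qquad \Delta(\gamma):=\phi f^*({\bf y})-f^*\psi({\bf y})\ \text{ in case (II)}.\]
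Dots in a formula $\Delta(\gamma)=\eps^nv+\cdots$ stand for terms of higher order in $\eps$, and $v=0$ is allowed.

\begin{Lemma}\label{rules}
\begin{enumerate}
\item $\Delta(\gamma(a\eps^j))$ is obtained from $\Delta(\gamma)$ by replacing $\eps$ by $a\eps^j$.
\item $\Delta(\gamma)$ and $\gamma\cdot f-f$ have the same term of lowest order in $\eps$. The curves with $\Delta(\gamma)\equiv0\bmod\eps^n$ form a group, on which the coefficient of $\eps^n$ in $\Delta$ is a homomorphism to $M$.
\item If $\gamma$ preserves $\mathfrak a$, and $\Delta(\gamma)$ and $\Delta(\delta)$ have entries in $\mathfrak a[[\eps]]$, then so has $\Delta(\gamma\delta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The replacement in 1 commutes with substitution into power series. In case (I) it also commutes with Hasse derivatives of order $<p^r$, since these are $S$-linear. This gives 1.

In case (I), statements 2 and 3 follow from $\rho(\gamma)\equiv1\bmod\eps$ and
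\[\Delta(\gamma\delta)=\Delta(\gamma)+\rho(\gamma)\,\phi(\Delta(\delta)).\]
In case (II) let $\gamma=(\phi,\psi)$, $\delta=(\phi',\psi')$ and $\theta:=\phi f^*-f^*\psi$. Then
\[\Delta(\gamma)=\theta({\bf y}),\qquad \gamma\cdot f-f=\theta(\psi^{-1}({\bf y})),\qquad \Delta(\gamma\delta)=\theta(\psi'({\bf y}))+\phi(\Delta(\delta)).\]
The map $\theta$ is a difference of two substitutions. So it is $K[[\eps]]$-linear, and its values lie in the ideal generated by the entries of $\Delta(\gamma)$. Since $\psi^{-1}({\bf y})\equiv\psi'({\bf y})\equiv{\bf y}\bmod\eps$, statements 2 and 3 follow. In both cases the group in 2 is the stabilizer of $f$ modulo $\eps^n$.
\end{proof}

We may therefore use $\Delta$ to define $T_e$. By 1 and 2, $T_e$ is an $S_e$-module and $T_e\subset T_{e+1}$. Likewise
\[L(n):=\{\dot\gamma\mid\Delta(\gamma)\equiv0\bmod\eps^n\}\]
is a descending chain of $S$-submodules of $L=L(1)$. We put $L_e:=L(p^e)$ and $L_\infty:=\bigcap_eL_e$.

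\begin{Lemma}\label{leaps}
If $n$ is not a power of $p$, then $L(n)=L(n+1)$.
\end{Lemma}

\begin{proof}
The form $a^n+b^n-(a+b)^n$ is not zero, so it takes the value $-1$ at some $(a,b)\in K^2$. If $\Delta(\gamma)\equiv0\bmod\eps^n$, then the curve $\gamma\cdot\gamma(a\eps)\cdot\gamma(b\eps)\cdot\gamma((a+b)\eps)^{-1}$ has tangent vector $\dot\gamma$, and its $\Delta$ vanishes modulo $\eps^{n+1}$.
\end{proof}

\begin{Lemma}\label{structure}
Let $\gamma$ be a curve of order $\ge j$ with $\Delta(\gamma)=\eps^nv+\cdots$. Then $v\in T_{e(n,j)}$, where $e(n,j)$ is the largest $e\ge0$ with $p^e\mid n$ and $p^ej\le n$, and $e(n,j):=-1$ if $j>n$.
\end{Lemma}

\begin{proof}
If $j>n$, then $v=0$. We proceed by induction on $n-j$. Let $\xi\in L$ be the coefficient of $\eps^j$ in $\gamma$, and let $m\le n+1$ be maximal with $\xi\in L(m)$. Choose $\delta$ with $\dot\delta=\xi$ and $\Delta(\delta)=\eps^mw+\cdots$. The curve $\gamma':=\delta(\eps^j)^{-1}\gamma$ has order $\ge j+1$. If $jm\le n$, then $\xi\notin L(m+1)$, and so $m=p^i$ for some $i$ by Lemma \ref{leaps}.

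\smallskip
{\it Case 1: $jm>n$.} Then $\Delta(\gamma')=\eps^nv+\cdots$, and $v\in T_{e(n,j+1)}\subset T_{e(n,j)}$ by induction.

\smallskip
{\it Case 2: $jm=n$.} Then $v-w\in T_{e(n,j+1)}$ by induction, and $w\in T_i\subset T_{e(n,j)}$.

\smallskip
{\it Case 3: $jm<n$.} Then $\Delta(\gamma')=-\eps^{jm}w+\cdots$, so $w\in T_{e(jm,j+1)}\subset T_{i-1}$ by induction. If $i=0$, then $w=0$ and $\xi\in L(m+1)$. If $i>0$, choose $\delta_1$ with $\Delta(\delta_1)=-\eps^{m/p}w+\cdots$. The curve $\delta\cdot\delta_1(\eps^p)$ shows again that $\xi\in L(m+1)$. Hence this case does not occur.
\end{proof}

\begin{Proposition}\label{obstruction}
Let $q=p^e$. Sending $\dot\gamma$ to the class of $v$ whenever $\Delta(\gamma)=\eps^qv+\cdots$ defines an additive surjection
\[\ob_e:L_e\to T_e/T_{e-1}.\]
Its kernel is $L_{e+1}$, and $\ob_e(a\xi)=a^q\ob_e(\xi)$ for $a\in S$.
\end{Proposition}

\begin{proof}
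Two curves with the same tangent vector differ by a curve of order $\ge2$. Since $e(q,2)=e-1$, the map is well defined by Lemma \ref{structure}. It is surjective by definition, and additive and semilinear by Lemma \ref{rules}. It vanishes on $L_{e+1}$. Conversely, if $v\in T_{e-1}$, the correction used in Case 3 shows that $\dot\gamma\in L(q+1)$, and $L(q+1)=L_{e+1}$ by Lemma \ref{leaps}.
\end{proof}

\begin{Remark}\label{compute}
Suppose that $\Delta(\gamma_i)=\eps^qv_i+\cdots$ and that the $\dot\gamma_i$ generate $L_e$. Then
\[T_e=T_{e-1}+\sum_iS_ev_i,\qquad L_{e+1}=\Big\{\sum_ia_i\dot\gamma_i\ \Big|\ a_i\in S,\ \sum_ia_i^qv_i\in T_{e-1}\Big\}.\]
The proofs above produce the curves needed for the next step.
\end{Remark}

\section{A finiteness theorem for Frobenius tangent images}\label{finite}

The rings $S_e$ shrink as $e$ grows, so the ascending chain condition does not apply directly to $T_0\subset T_1\subset\cdots$. We show that this chain is nevertheless stationary.

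In case (II) let $J\subset R$ be the ideal of $N\times N$ minors of $\Jac(f)$, with $J=0$ if $s<N$. The germ $f$ is of {\it finite singularity type} if $\n R+J$ contains a power of $\m$. {\it In this section and the next we assume in case (II) that $f$ is of finite singularity type.} The following notation lets us treat both cases together:
\[
\begin{array}{llllll}
\text{(I)}& I:=\m, & B:=0, & u_i:=x_i^{p^r}, & \nu:=s, & \omega:=p^r,\\[3pt]
\text{(II)}& I:=\n R+\m J, & B:=\Jac(f)\cdot\m R^s, & u_i:=y_i, & \nu:=N, & \omega:=1.
\end{array}
\]
Then $I$ is $\m$-primary, $S=K[[u_1,\ldots,u_\nu]]$, $u_iR\subset I^\omega$ and $B\subset T_0$. In case (II), Cramer's rule gives $JM\subset B$. Hence in this case $I^k(M/B)=\n^k(M/B)$, and $M/B$ is finitely generated over $S$ by the complete form of Nakayama's lemma. Since $S$ is finite over $S_e$, in both cases $M/T_i$ is a finitely generated $S_e$-module for $0\le i\le e$.

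\begin{Lemma}\label{newton}
Let $q=p^e$ and let $a\in S$ satisfy $a^qT\subset T_e$. Then there is a power $b$ of $a$ such that every element of $bL_{e+1}$ is the tangent vector of a curve $\gamma$ with $\Delta(\gamma)=0$. In particular, $bL_{e+1}\subset L_\infty$.
\end{Lemma}

\begin{proof}
The $S_e$-modules $M/T_0,\ldots,M/T_e$ are Noetherian. Hence some power $b$ of $a^q$ annihilates all their elements that are annihilated by any power of $a^q$. Put $W:=b^{q+1}M$.

Let $\xi\in L_{e+1}$ be the tangent vector of $\gamma_0$, where $\Delta(\gamma_0)\equiv0\bmod\eps^{pq}$. For $n\ge pq$ we construct curves $\gamma_n$ with
\[\dot\gamma_n=b\xi,\qquad \Delta(\gamma_n)\in\eps^nW[[\eps]].\]
Since $pq\ge q+1$, we can start with $\gamma_{pq}:=\gamma_0(b\eps)$.

Suppose that $\Delta(\gamma_n)=\eps^nv+\cdots$ with $v=b^{q+1}w$, $w\in M$. Let $p^j$ be the largest power of $p$ dividing $n$, and let $i:=\min(j,e)$. By Lemma \ref{structure} we have $v\in T_j$, and so $a^qv\in T_i$. By the choice of $b$, the element $t:=bw$ lies in $T_i$, and $v=b^qt$. Choose $\delta$ with $\Delta(\delta)=-\eps^{p^i}t+\cdots$ and put
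\[\delta_n:=\delta\big(b^{q/p^i}\eps^{n/p^i}\big).\]
Then $\Delta(\delta_n)=-\eps^nv+\cdots$, and the higher coefficients lie in $b^{q+q/p^i}M\subset W$. The curve $\delta_n$ preserves $bR$ and $\m$, and its order is at least $n/q\ge2$. By Lemma \ref{rules}, $\gamma_{n+1}:=\delta_n\gamma_n$ has the required properties.

The orders of the $\delta_n$ tend to infinity. So the $\gamma_n$ converge $\eps$-adically to a curve $\gamma$ with $\dot\gamma=b\xi$ and $\Delta(\gamma)=0$.
\end{proof}

\begin{Theorem}\label{finiteness}
There is an $E$ with $T=T_E$. Every element of $L_{E+1}$ is the tangent vector of a curve $\gamma$ with $\Delta(\gamma)=0$.
\end{Theorem}

\begin{proof}
{\it Step 1: $L_1/L_\infty$ is finitely generated over $S$.} In case (I) this is clear. In case (II), the projection $L_1\to S^N$ has kernel
\[Z=\{\xi\in\m R^s\mid\Jac(f)\xi=0\}.\]
Consider the action of $\Aut(R)$ alone on $R^N$, which is of type (I) with $r=0$. For this action the modules $T_0$ and $L_1$ are $B$ and $Z$, and $aR^N\subset B$ for $a\in\m J$. Lemma \ref{newton}, applied with $e=0$ to generators $a$ of $\m J$, gives $(\m J)^tZ\subset L_\infty$ for some $t$. The module $Z/(\m J)^tZ$ is finitely generated over $S$ because $I$ is $\m$-primary. This proves Step 1.

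\smallskip
{\it Step 2: $L_e=L_\infty$ for large $e$.} The supports of the modules $L_e/L_\infty$, $e\ge1$, form a descending chain of closed subsets of $\Spec S$. So they all equal one set $X$ for $e\ge e_0$. Suppose that $X\neq\emptyset$, and let $\mathfrak p$ be a minimal element of $X$. Then $(L_{e_0}/L_\infty)_{\mathfrak p}$ has finite length. Hence there is an $e\ge e_0$ such that $(L_i/L_{i+1})_{\mathfrak p}=0$ for all $i>e$. Put $q=p^e$.

By Proposition \ref{obstruction}, for $i>e$ and $v\in T_i$ there is an $a\notin\mathfrak p$ with $a^{p^i}v\in T_{i-1}$. By iteration, each element of $T/T_e$ is annihilated by some $a^q$ with $a\notin\mathfrak p$. The elements of $M/T_e$ with this property form an $S_e$-submodule, which is finitely generated. So a single $a\notin\mathfrak p$ satisfies $a^qT\subset T_e$. Lemma \ref{newton} now gives $(L_{e+1}/L_\infty)_{\mathfrak p}=0$, contradicting $\mathfrak p\in X$. Hence $X=\emptyset$.

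\smallskip
By Step 2 and Proposition \ref{obstruction}, $T_e=T_{e-1}$ for large $e$. The last assertion is Lemma \ref{newton} with $e=E$ and $a=1$.
\end{proof}

\section{The tangent space to the orbit}\label{orbit}

If $z_0+\eps^nv+\cdots$ is a $K[[\eps]]$-point of a subvariety of an affine space, then $v$ is tangent to the subvariety at $z_0$. This follows by inserting the point into the equations. Thus $\jet_k(T)$ lies in the tangent space to the orbit of $\jet_k(f)$. Orbits are smooth, and so
\begin{equation}\label{easy}
c_k(f)\le\dim_KM/(T+M_k)\le\dim_KM/T.
\end{equation}
This inequality needs no assumption on $f$. To reverse it we construct enough curves in the stabilizers of high jets of $f$.

Let $G_I\subset G$ be the subgroup defined by $\phi(I)=I$. It acts on each $M/I^kM$. Let $U\subset G$ be the subgroup defined by $\phi({\bf x})\equiv{\bf x}\bmod\m^2$ together with $h\equiv1\bmod\m$, resp.\ $\psi({\bf y})\equiv{\bf y}\bmod\n^2$. Its images in the groups $G^{(l)}$ are closed and unipotent. A curve {\it lies in $U$} if it satisfies the same congruences.

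We call a curve {\it $k$-admissible} if it preserves $I$ and $\Delta(\gamma)\in(I^kM)[[\eps]]$. By Lemma \ref{rules}, products of $k$-admissible curves are $k$-admissible. For elements of $G^{(l)}$, $l$ large, the same conditions are polynomial equations, and their zero set is the stabilizer in $G_I$ of $f\bmod I^kM$. Since $K[[\eps]]$ is reduced, a $k$-admissible curve is a $K[[\eps]]$-point of this stabilizer {\it with its reduced structure}.

For $q=p^e$ let $A_{e,k}$ be the set of all $v$ such that $\Delta(\gamma)=\eps^qv+\cdots$ for some $k$-admissible curve $\gamma$ lying in $U$. This set is closed under addition.

\begin{Lemma}\label{basic}
Let $q=p^e$ and $k=k_1+q\omega j$, where $j\ge1$ and $\omega j\ge k_1\ge0$. Then $A_{e,k}$ contains
\begin{enumerate}
\item $u^{q\alpha}t$ for $t\in T_e\cap I^{k_1}M$ and every multi-index $\alpha$ with $|\alpha|=j$,
\item in case (II), every element of $I^kM$ of the form $\Jac(f)\xi$ with $\xi\in I^i\m R^s$ and $2i\ge k$.
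\end{enumerate}
\end{Lemma}

\begin{proof}
1. Let $\Delta(\delta)=\eps^qt+\cdots$. The curve $\delta(u^\alpha\eps)$ lies in $U$ and preserves $I$. Its $\Delta$ starts with $\eps^qu^{q\alpha}t$, where $u^{q\alpha}t\in I^kM$. The higher coefficients lie in $u^{(q+1)\alpha}M\subset I^{q\omega j+\omega j}M\subset I^kM$.

2. Take $\phi({\bf x})={\bf x}+\eps^q\xi$ and $\psi=\mathrm{id}$. This curve lies in $U$ and preserves $I$. Its $\Delta$ starts with $\eps^q\Jac(f)\xi$, and the higher coefficients have entries in $I^{2i}\m^2$.
\end{proof}

\begin{Lemma}\label{realize}
For each $e$ we have $T_e\cap I^kM\subset A_{e,k}$ for all large $k$. Moreover, $\bigcap_k(T+I^kM)=T$.
\end{Lemma}

\begin{proof}
Let $q=p^e$, $F_k:=I^k(M/B)$ and $\bar T_e:=T_e/B$. The Rees module $\bigoplus_kF_kz^k$ is finitely generated over $R[x_1z,\ldots,x_sz]$ in case (I), and over $S[y_1z,\ldots,y_Nz]$ in case (II). In both cases this ring is finite over the Noetherian graded ring
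\[S_e[u_1^qz^{q\omega},\ldots,u_\nu^qz^{q\omega}].\]
So the Rees module and its submodule $\bigoplus_k(\bar T_e\cap F_k)z^k$ are finitely generated over the latter ring. Hence there is a $d$ such that for $k\ge d$
\begin{equation}\label{rees}
F_{k+q\omega}=\sum_iu_i^qF_k,\qquad \bar T_e\cap F_{k+q\omega}=\sum_iu_i^q(\bar T_e\cap F_k).
\end{equation}
Write a large $k$ as $k_1+q\omega j$ with $d\le k_1<d+q\omega$. Then $\omega j\ge k_1$, and \eqref{rees} gives
\[T_e\cap I^kM=\sum_{|\alpha|=j}u^{q\alpha}(T_e\cap I^{k_1}M)+(B\cap I^kM).\]
By the Artin--Rees lemma, $B\cap I^kM\subset I^{k-c}B$ for a constant $c$. So for large $k$ all summands lie in $A_{e,k}$ by Lemma \ref{basic}.

The last assertion follows from the first equality of \eqref{rees} with $e=E$ and from Krull's intersection theorem for the finitely generated $S_E$-module $M/T$.
\end{proof}

\begin{Theorem}\label{codim}
For all large $k$ and every $l$ with $M_l\subset I^kM$ we have
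\[c_l(f)\ge\dim_KM/(T+I^kM).\]
Consequently $c(f)=\dim_KM/T$.
\end{Theorem}

\begin{proof}
Let $E$ be as in Theorem \ref{finiteness}, and let $k$ be so large that Lemma \ref{realize} applies to $e=0,\ldots,E$. The tangent vectors of the $k$-admissible curves form a $K$-subspace $\Lambda\subset L$.

\smallskip
{\it Step 1: $L_{E+1}\subset\Lambda$.} By Theorem \ref{finiteness} it suffices to see that a curve with $\Delta(\gamma)=0$ preserves $I$. In case (I) this is clear. In case (II) we have $\phi f^*=f^*\psi$. Hence $\gamma$ preserves $\n R$. It preserves $J$ by the chain rule
\[\phi(\Jac f)\cdot\Jac\phi=f^*(\Jac\psi)\cdot\Jac f,\]
since $\Jac\phi$ and $\Jac\psi$ are invertible.

\smallskip
{\it Step 2: $\dim_KL/\Lambda\le\dim_KT/(T\cap I^kM)$.} By Lemma \ref{realize}, $\ob_e(\Lambda\cap L_e)$ contains the image of $T_e\cap I^kM$. The bijection $L_e/L_{e+1}\to T_e/T_{e-1}$ is semilinear with respect to an automorphism of $K$, so it preserves codimensions of subspaces. Using Step 1 we get
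\begin{align*}
\dim_KL/\Lambda&=\sum_{e=0}^E\dim_KL_e/(L_{e+1}+\Lambda\cap L_e)\\
&\le\sum_{e=0}^E\dim_KT_e/(T_{e-1}+T_e\cap I^kM)=\dim_KT/(T\cap I^kM).
\end{align*}

{\it Step 3.} We work in a jet group $G^{(l')}$ with $l'$ large compared with $l$. Let $\kappa$ be the codimension of the image of $G_I$, and let $\Sigma$ be the reduced stabilizer of $f\bmod I^kM$ in this image. The surjection $L\to\Lie(G^{(l')})$ maps $\Lambda$ into $\Lie(\Sigma)$. Since $\Sigma$ is smooth, its codimension in $G^{(l')}$ is at most $\dim_KL/\Lambda$. By Step 2, the $G_I$-orbit of $f$ in $M/I^kM$ has dimension at most $\dim_KT/(T\cap I^kM)-\kappa$. Its codimension is therefore at least
\[\dim_KM/(T+I^kM)+\kappa.\]
The $G_I$-orbit of $\jet_l(f)$ lies in the preimage of this orbit, so its codimension satisfies the same bound. The dimension of the $G$-orbit of $\jet_l(f)$ exceeds that of the $G_I$-orbit by at most $\kappa$. This proves the inequality.

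\smallskip
Since $\bigcap_k(T+I^kM)=T$, we have $\sup_k\dim_KM/(T+I^kM)=\dim_KM/T$. Together with \eqref{easy} this gives $c(f)=\dim_KM/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
In case (I) we have $M_k=I^{k+1}M$. So \eqref{easy} and Theorem \ref{codim} give
\begin{equation}\label{exact}
c_k(f)=\dim_KM/(T+\m^{k+1}M)\qquad\text{for all large }k.
\end{equation}
Thus the subspace $\jet_k(T)$ of the tangent space to the orbit of $\jet_k(f)$ is the whole tangent space. The inverse limit of these spaces is $\bigcap_k(T+\m^{k+1}M)=T$, and $T=T_E$ by Theorem \ref{finiteness}.
\end{proof}

\begin{Example}
Let $p=2$ and consider $f=x^2+y^3$ under contact equivalence. Here $T_0=\langle x^2,xy^2,y^3\rangle$. The curve $x\mapsto x+\eps y$ has $\Delta=\eps^2y^2$. No curve produces the monomial $xy$ or a term of degree $<2$. Hence $T=T_1=T_0\oplus Ky^2$. This explains the dimensions $10$ and $11$ of the tangent image and of the orbit of the $4$-jet, which were found by computer in \cite[Example 2.9]{GP18}.
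\end{Example}

\section{A necessary and sufficient finite determinacy criterion}\label{determinacy}

We first recall the standard passage from jets to germs.

\begin{Lemma}\label{closed}
Let $f,f'\in M$. If $\jet_k(f')\in G\cdot\jet_k(f)$ for all $k$, then $f'\in Gf$.
\end{Lemma}

\begin{proof}
The sets $X_k:=\{g\in G\mid\jet_k(gf)=\jet_k(f')\}$ are nonempty and decreasing. Each is the preimage of a coset of a closed subgroup of some jet group, so its image in any $G^{(l)}$ is closed. For fixed $l$ these images therefore stabilize at a nonempty set $Y_l$, and the maps $Y_{l+1}\to Y_l$ are surjective. An element of $\varprojlim Y_l$ lies in every $X_k$.
\end{proof}

\begin{Proposition}\label{bound}
In case (II) let $f$ be of finite singularity type. If $I^dM\subset T_e$ and $q=p^e$, then
\[f+I^{k_0}M\subset Gf\qquad\text{for }k_0:=(q+1)(d+\nu q\omega).\]
\end{Proposition}

\begin{proof}
Put $D:=d+\nu q\omega$, and write $k\ge k_0$ as $k_1+q\omega j$ with $D-q\omega\le k_1<D$. Then $\omega j>D>k_1\ge d$. Since $k_1\ge(\nu-1)q\omega$, every monomial of degree $k$ in ${\bf x}$ (case (I)) or in ${\bf y}$ (case (II)) is divisible by some $u^{q\alpha}$ with $|\alpha|=j$. Hence
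\[I^kM=\sum_{|\alpha|=j}u^{q\alpha}I^{k_1}M+\m JI^{k-1}M,\]
where the last summand is absent in case (I). In case (II) it is contained in $\Jac(f)\cdot I^{k-1}\m R^s$, and $2(k-1)\ge k$. So $A_{e,k}=I^kM$ by Lemma \ref{basic}.

The stabilizer of $f\bmod I^kM$ in $U\cap G_I$ acts on the affine space $(f+I^kM)/I^{k+1}M$ through a unipotent algebraic group. The tangent space to the orbit of $f$ contains the image of $A_{e,k}$, so this orbit has full dimension. Orbits of unipotent groups on affine varieties are closed (Kostant--Rosenlicht, \cite[Proposition 4.10]{Bo91}). Hence the action is transitive.

By induction on $k$, every $f'\in f+I^{k_0}M$ is equivalent to an element of $f+I^kM$ for each $k\ge k_0$. Lemma \ref{closed} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
If $f$ is $k$--determined, then $c(f)=c_k(f)$, so 1 implies 4. Clearly 2 implies 3, and 3 implies 4 by \eqref{easy}. The formula for $c(f)$ follows from \eqref{easy} if $c(f)=\infty$. It remains to derive 1, 2 and the formula from 4.

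\smallskip
{\it Case (I).} By Theorems \ref{finiteness} and \ref{codim}, $T=T_E$ has codimension $c(f)<\infty$. Since $\bigcap_k(T+I^kM)=T$, we get $I^dM\subset T_E$ for some $d$. Proposition \ref{bound} shows that $f$ is finitely determined, and it also gives the stated determinacy bound.

\smallskip
{\it Case (II).} The same argument applies once we know that $f$ is of finite singularity type. For $\psi\in\Aut(S)$ we have $\psi^{-1}({\bf y})=C\cdot{\bf y}$ with $C\in GL(N,S)$. So the $\mathcal A$-orbit of $f$ lies in its orbit under the contact group $GL(N,R)\rtimes\Aut(R)$. The codimension of $f\in R^N$ for the contact group is thus at most $c(f)+N$. By case (I), $f$ is finitely contact determined. By \cite[Corollary 3.6]{GP19}, the entries of such a germ and the $N\times N$ minors of its Jacobian matrix generate an ideal containing a power of $\m$.
\end{proof}

The next two examples show that the higher $T_e$ cannot be omitted.

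\begin{Example}\label{symmetric}
Let $p=2$, $R=K[[x]]$, and let $GL(2,R)\rtimes\Aut(R)$ act on symmetric $2\times2$ matrices by $f\mapsto h\,\phi(f)\,h^T$. Take $f=\mathrm{diag}(1,x)$. Then $T_0$ consists of the symmetric matrices $[v_{ij}]$ with $v_{11}=0$ and $v_{22}\in\m$, and it has infinite codimension. For $a,b\in R$ the curve
\[h=1+\eps\begin{bmatrix}a&b\\ xb&0\end{bmatrix},\qquad\phi=\mathrm{id}\]
has $\Delta=\eps^2v$ with $v_{11}=a^2+xb^2$, which is an arbitrary element of $R$. So $T_1$ has codimension at most $1$, and $f$ is finitely determined. The analogue of \cite[Conjecture 1.3]{GP19} for symmetric matrices is therefore false.
\end{Example}

\begin{Example}\label{qlinear}
Let $p$ and $s$ be arbitrary, $e\ge1$, $q=p^e$ and $N=q^s$. Let $GL(N,R)\rtimes\Aut(R)$ act on $R^N$ by $f\mapsto h^{(q)}\phi(f)$, where $h^{(q)}$ is the matrix of $q$-th powers of the entries of $h$. This is the natural equivalence of forms $\sum f_iX_i^q$ over $R$. Let the entries of $f$ be the monomials ${\bf x}^\beta$ with $0\le\beta_i<q$. They form a basis of $R$ over $S_e$, so the curves $h=1+\eps C$ give $T_e=M$. Thus $f$ is finitely determined.

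On the other hand, $h$ acts trivially modulo $\eps^q$, and $x_1,\ldots,x_s$ are among the entries of $f$. Hence $T_{e-1}=\Jac(f)\cdot\m R^s$, which has infinite codimension. So no fixed $e$ in Theorem \ref{criterion} serves for all actions.
\end{Example}

For Theorem \ref{uniform} we use Popescu's nested approximation theorem \cite{Po86} over a field $F$. It says that if a polynomial system over $F[{\bf x},{\bf y}]$ has a solution in $F[[{\bf x},{\bf y}]]$ in which certain unknowns depend on ${\bf y}$ only, then it has a solution with the same property in the henselization $F\langle{\bf x},{\bf y}\rangle$. Without the constraint this is Artin's approximation theorem.

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that for every $i$ there is an $f_i$ with $c_i(f_i)\le c$ which is not $i$--determined. Fix a nonprincipal ultrafilter on $\mathbb N$; ``almost all'' refers to it. The ultrapower $K^*$ is algebraically closed, and the action extends to it. Let $f_\infty$ be the germ over $K^*$ whose coefficients are represented by those of the $f_i$.

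For fixed $k$ the condition $c_k\le c$ is Zariski open and defined over $K$, and $f_i$ satisfies it for $i\ge k$. So $c(f_\infty)\le c$. By Theorem \ref{criterion} and its proof, $f_\infty$ is equivalent to one of its Taylor polynomials $P$, and $T_e(P)\supset\m^dM$ over $K^*$ for some $d$ and $e$. Let $P_i$ be the Taylor polynomial of $f_i$ of the same degree, and let $q=p^e$.

\smallskip
{\bf Claim:} Each monomial vector $t\in\m^dM$ lies in $T_e(P_i)$ for almost all $i$.

\smallskip
Since $H$ is smooth, a curve modulo $\eps^{q+1}$ extends to a curve. So $t\in T_e(P)$ means that $\Delta(\gamma)\equiv\eps^qt\bmod\eps^{q+1}$ is solvable. The unknowns are the finitely many power series occurring as coefficients of $\eps,\ldots,\eps^q$ in $\gamma$. Those required to lie in $\m$ or $\n$ are written as combinations of the variables.

In case (I) we add the equations of $H$ and expand each unknown in the monomial basis of $R$ over $S$. The derivatives that occur are $S$-linear, and the inverses of the determinants are polynomials in the unknowns modulo $\eps^{q+1}$. We obtain a polynomial system over $K^*[u]$ with a solution in $K^*[[u]]$, and hence with one in $K^*\langle u\rangle$. The ultrapower of $K[[u]]$ is a henselian local ring with residue field $K^*$, so there is a $K^*[u]$-algebra homomorphism from $K^*\langle u\rangle$ to it. Thus the system for $P_i$ is solvable in $K[[u]]$ for almost all $i$.

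In case (II) we write the condition as
\[P(\phi({\bf x}))-\psi({\bf y})\equiv\eps^qt\mod\langle\eps^{q+1},\,{\bf y}-P({\bf x})\rangle.\]
Here $\phi({\bf x})$ and the multipliers of ${\bf y}-P({\bf x})$ may depend on ${\bf x}$ and ${\bf y}$, while $\psi({\bf y})$ must not depend on ${\bf x}$. By nested approximation there is such a solution in $K^*\langle{\bf x},{\bf y}\rangle$. By the universal property of the henselization, this ring maps to the ultrapower of $K[[{\bf x},{\bf y}]]$, and $K^*\langle{\bf y}\rangle$ is sent into the ultrapower of $K[[{\bf y}]]$. So the system for $P_i$ is solvable for almost all $i$. Substituting ${\bf y}=P_i({\bf x})$ in $\phi$ gives the required curve. This proves the claim.

\smallskip
Put $J:=0$ in case (I). For the germ $P$ there is an $\ell$ with $\m^\ell\subset\langle u_1^q,\ldots,u_\nu^q\rangle R+J$, because in case (II) $P$ is of finite singularity type. By Nakayama's lemma this is a condition on a finite jet, so it holds for almost all $P_i$. For these $P_i$, again by Nakayama's lemma, the $S_e$-module $(\m^dM+B)/B$ is generated by the finitely many monomial vectors in $\m^dM\setminus\m^{d+\ell}M$. The claim gives $\m^dM\subset T_e(P_i)$ for almost all $i$. Since $\m^{\ell+1}\subset I\subset\m$, Proposition \ref{bound} shows that almost all $P_i$ are $k$--determined with one and the same $k$.

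The $k$-jets of $f_\infty$ and $P$ are equivalent, and hence so are those of $f_i$ and $P_i$ for almost all $i$. Then $f_i$ is equivalent to $P_i$, and so it is $k$--determined. For $i\ge k$ this is a contradiction, which proves the first assertion. For $k$ as in that assertion we have $c(f)\le c$ if and only if $c_k(f)\le c$, which proves the second.
\end{proof}

\section{Moduli of jets}\label{moduli}

In this section the action is of type (I). The following statement contains Theorem \ref{poincare}.

\begin{Theorem}\label{growth}
Let $T=T_E$ and $Q:=p^{r+E}$. Then $(1-z^Q)^s\sum_k(c_k(f)-c_{k-1}(f))z^k$ is a polynomial, and
\[\lim_{k\to\infty}\frac{s!\,c_k(f)}{k^s}=N-\sum_{e=0}^E\frac{\rank_S(L_e/L_{e+1})}{p^{(r+e)s}}.\]
\end{Theorem}

\begin{proof}
The graded space $\bigoplus_k(T+\m^kM)/(T+\m^{k+1}M)$ is a quotient of $K[{\bf x}]^N$ as a module over $K[x_1^Q,\ldots,x_s^Q]$. So it is finitely generated, and its Hilbert series lies in $(1-z^Q)^{-s}\mathbb Z[z]$. By \eqref{exact}, this series differs from the series in the statement by a polynomial.

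Let $\mathfrak q$ be the maximal ideal of the regular local ring $S_E=K[[x_1^Q,\ldots,x_s^Q]]$. We have $\m^{Q(j+s)}M\subset\mathfrak q^jM\subset\m^{Qj}M$. Comparing \eqref{exact} with the Hilbert--Samuel function of the $S_E$-module $M/T$, we see that the limit is $\rank_{S_E}(M/T)/Q^s$. Now $M$ has rank $NQ^s$ over $S_E$. By Proposition \ref{obstruction}, $T_e/T_{e-1}$ has rank $\rank_S(L_e/L_{e+1})$ over $S_e$, and $S_e$ has rank $p^{(E-e)s}$ over $S_E$. The formula follows.
\end{proof}

The limit counts the functions of $s$ variables among the moduli of $f$. It is a rational number whose denominator is a power of $p$.

\begin{Corollary}\label{fields}
Let $\Aut(R)$ act on vector fields $f=\sum f_i\,\partial/\partial x_i$ by change of coordinates. For every $f$,
\[\lim_{k\to\infty}\frac{s!\,c_k(f)}{k^s}\ge\frac1{p^s}-\frac1{p^{2s}}.\]
In particular, no vector field is finitely determined.
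\end{Corollary}

\begin{proof}
The action is $f\mapsto(\Jac\phi)^{-1}\phi(f)$, so $N=s$, $r=1$ and $\rank_SL=sp^s$. The module $L_1$ consists of the vector fields that vanish at the origin and commute with $f$. It contains $x_1^pf$, and it equals $L$ if $f=0$. So $\lambda:=\rank_SL_1\ge1$. By Theorem \ref{growth} the limit is at least
\[s-\frac{sp^s-\lambda}{p^s}-\frac{\lambda}{p^{2s}}=\lambda\Big(\frac1{p^s}-\frac1{p^{2s}}\Big).\qedhere\]
\end{proof}

\begin{Example}
Let $s=1$ and consider the vector field with coefficient $f=x(1+x^p)$. The tangent map sends $x^j$ to $(1-j)x^j(1+x^p)$. So $T_0$ consists of the series in the monomials $x^j$ with $j\ge1$ and $j\not\equiv1\bmod p$, and $L_1=Sx$. The curve $x\mapsto(1+\eps)x$ has $\Delta=\eps^px^{p+1}$. Hence $\ob_1$ is injective, $L_2=0$, and
\[T_f(Gf)=T_0\oplus K[[x^{p^2}]]\,x^{p+1}.\]
For large $k$, the difference $c_k(f)-c_{k-1}(f)$ is $1$ if $k\equiv1\bmod p$ and $k\not\equiv p+1\bmod p^2$, and it is $0$ otherwise. The bound of Corollary \ref{fields} is attained here, whereas the tangent image alone would predict the limit $1/p$.
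\end{Example}

\end{document}
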